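\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ins}{\mathrm{i}}
\newcommand{\fo}{[[\nu]]}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Def}{\mathrm{Def}}
\DeclareMathOperator{\ad}{ad}

\title{A Short Proof of the Classification of Equivariant\\
  Star Products on Symplectic Manifolds}
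\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Reichert and Waldmann that
  star products with quantum momentum maps on a symplectic manifold
  are classified by formal series in the second equivariant
  cohomology. A linear equation in the Weyl algebra identifies all
  equivalences between two Fedosov star products with the primitives
  of the difference of their two-forms. An equivalence matches the
  quantum momentum maps exactly when its one-form is a primitive in
  the Cartan complex.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Up to equivalence, a star product \cite{BFFLS} on a symplectic
manifold $(M,\omega)$ is determined by a formal series in the second
de Rham cohomology \cite{BCG,Del,Fed96,NT}. For symmetries preserving
a connection, Bertelson, Bieliavsky and Gutt \cite{BBG} proved the
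analogous statement for invariant star products. Their class
$c^{\inv}$ has coefficients in the cohomology
$\mathrm{H}^{\inv,2}_{\mathrm{dR}}(M)$ of invariant forms.

If the action has a momentum map $J_0$, one can ask for a quantum
momentum map $\J$ deforming it \cite{Xu}. The Fedosov star products
which admit one were determined in \cite{GR03,MN}, and the criterion
was expressed in equivariant cohomology in \cite{JNSW}. Reichert and
Waldmann \cite{RW} then computed the set $\Def_\g(M,\omega)$ of
equivalence classes of pairs $(\star,\J)$, see also \cite{Rei}.

\begin{maintheorem}[Reichert, Waldmann]
  Let a real finite-dimensional Lie algebra $\g$ act on a connected
  symplectic manifold $(M,\omega)$ with equivariant momentum map
  $J_0$, and assume that the action preserves a connection. Then there
  is a characteristic class
  \begin{equation}
    c_\g\colon \Def_\g(M,\omega) \longrightarrow
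    \frac{[\omega - J_0]_\g}{\nu} + \mathrm{H}^2_\g(M)\fo
  \end{equation}
  which is bijective. On invariant Fedosov star products it is given
  by $c_\g(\star_\Omega,\J) = \frac1\nu[\omega+\Omega-\J]_\g$, and the
  canonical map $\mathrm{H}^2_\g(M) \to
  \mathrm{H}^{\inv,2}_{\mathrm{dR}}(M)$ sends $c_\g(\star,\J)$ to
  $c^{\inv}(\star)$.
\end{maintheorem}

The difficulty is to follow $\J$ through an equivalence. In \cite{RW}
this is done for special equivalences induced by
$\exp(\frac1\nu\ad h)$. Here $h$ solves a nonlinear fixed point
equation containing the Bernoulli series in $\frac1\nu\ad h$, and the
proof that $h$ has the required property relies on a calculation
quoted from Neumaier's thesis. General equivalences are reached in a
second step, through the invariant classification and a study of how
invariant self-equivalences move $\J$.

We replace both steps by one \emph{linear} equation. For a one-form
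$C$ with $\dd C=\Omega-\Omega'$, it has a unique solution $U_C$ in the
Weyl algebra with scalar part $1$. Conjugation by $U_C$ gives an
equivalence $T_C$ from $\star_\Omega$ to $\star_{\Omega'}$, and every
equivalence arises from exactly one $C$. Inserting a fundamental
vector field into the same equation shows that $T_C\J=\J'$ if and only
if $\ins_\bullet C=\J'-\J$. The two conditions on $C$ are the two
components of $\dd_\g C=(\Omega-\J)-(\Omega'-\J')$, and the theorem
follows. The invariance of $C$ and $T_C$ need not be tracked, since it
comes out automatically at the end.

The tools have the following origins. Conjugating one flat connection
into another by the solution of a linear equation is an idea of
Fedosov \cite{Fed94}, who works in a larger algebra with negative
powers of $\nu$; these turn out to be unnecessary here. Our operator
$\D_C$ is a version, for the trivial line bundle, of the one in
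Waldmann's construction of Morita bimodules \cite{Wal}, and momentum
maps acting on such bimodules were studied in \cite{JNSW}. The
bijection between closed one-forms and derivations in \cite{MN} is an
infinitesimal precursor of $C\mapsto T_C$, with the same argument for
injectivity. Lemmas~\ref{lem:inner}, \ref{lem:flat} and~\ref{lem:ham}
are known, but we prove them in full. Our contribution is the route to
the theorem through Propositions~\ref{prop:all} and~\ref{prop:equi}.
Two results are quoted: Fedosov's construction
(Theorem~\ref{thm:fedosov}), and the normal form of \cite{BBG} by
which $c^{\inv}$ is defined (Theorem~\ref{thm:bbg}). Both are also
quoted in \cite{RW}, and neither involves momentum maps.

Section~\ref{sec:prelim} fixes the definitions. In
Section~\ref{sec:fedosov} we recall Fedosov's construction and
describe its quantum momentum maps. Section~\ref{sec:class} determines
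the equivalences, and Section~\ref{sec:char} deduces the main theorem.

\section{Preliminaries}
\label{sec:prelim}

Functions and forms are complex-valued. We write $\A^k(M)$ for the
$k$-forms and $Z^k(M)$ for the closed ones. The Poisson bracket is
$\{f,g\}=\omega^{ij}\partial_if\,\partial_jg$, where
$\omega=\frac12\omega_{ij}\dd x^i\wedge\dd x^j$ and
$\omega^{ik}\omega_{jk}=\delta^i_j$. The action is an
anti-homomorphism $\xi\mapsto X_\xi$, with Lie derivatives $\Lie_\xi$
and insertions $\ins_\xi$. The momentum map satisfies
$\dd J_0(\xi)=\ins_\xi\omega$, that is,
$\Lie_\xi=-\{J_0(\xi),\cdot\}$, and
$J_0([\xi,\eta])=\{J_0(\xi),J_0(\eta)\}$.

A star product is an associative $\mathbb{C}\fo$-bilinear deformation
$\star$ of the pointwise product on $C^\infty(M)\fo$ by bidifferential
operators, with unit $1$ and $[f,g]_\star=\nu\{f,g\}+O(\nu^2)$. It is
invariant if all $\Lie_\xi$ are derivations of it. An equivalence from
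$\star$ to $\star'$ is a series $T=\id+O(\nu)$ of differential
operators with $T1=1$ and $T(f\star g)=Tf\star'Tg$. It is invariant if
it commutes with all $\Lie_\xi$. Star products and equivalences
restrict to open subsets.

\begin{definition}[Quantum momentum map, equivariant equivalence]
  A quantum momentum map for an invariant star product $\star$ is a
  linear map $\J=J_0+O(\nu)\colon\g\to C^\infty(M)\fo$ with
  \begin{equation}
    \label{eq:qmm}
    \Lie_\xi=-\tfrac1\nu[\J(\xi),\cdot\,]_\star
    \qquad\text{and}\qquad
    \J([\xi,\eta])=\tfrac1\nu[\J(\xi),\J(\eta)]_\star .
  \end{equation}
  An equivariant equivalence from $(\star,\J)$ to $(\star',\J')$ is an
  invariant equivalence $T$ with $T\J=\J'$. The resulting classes of
  pairs form the set $\Def_\g(M,\omega)$.
\end{definition}

The equivariant cohomology $\mathrm{H}_\g(M)$ is that of the Cartan
complex $(\mathrm{S}(\g^*)\otimes\A(M))^{\inv}$, where $\g^*$ has
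degree two and $\dd_\g=\dd+\ins_\bullet$. Thus the space $Z^2_\g(M)$
of two-cocycles consists of the elements $B-j$, with
$B\in Z^2(M)^{\inv}$ and $j\colon\g\to C^\infty(M)$ linear, such that
\begin{equation}
  \label{eq:cocycle}
  \dd j(\xi)=\ins_\xi B
  \qquad\text{and}\qquad
  j([\xi,\eta])=-\Lie_\xi j(\eta).
\end{equation}
An example is $\omega-J_0$. The two-coboundaries are the elements
$\dd_\g C=\dd C+\ins_\bullet C$ with $C\in\A^1(M)^{\inv}$, and the
canonical map to $\mathrm{H}^{\inv,2}_{\mathrm{dR}}(M)$ is
$[B-j]_\g\mapsto[B]$.

We need one standard local fact, compare \cite{BCG,GR99}.

\begin{lemma}
  \label{lem:inner}
  On a contractible open set, every self-equivalence $A$ of a star
  product has the form $Af=u\star f\star u^{-1}$ with a
  $\star$-invertible $u$.
\end{lemma}
\begin{proof}
  Let $A=\id+\nu^kY+O(\nu^{k+1})$ with $k\ge1$. Order $k$ of
  $A(f\star g)=Af\star Ag$ shows that $Y$ is a vector field, and order
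  $k+1$ of $A[f,g]_\star=[Af,Ag]_\star$ shows that it is symplectic.
  Hence $Y=\{h,\cdot\}$ for some $h$. Conjugation by the pointwise
  exponential $u_k=\exp(\nu^{k-1}h)$ agrees with $A$ modulo
  $\nu^{k+1}$. Compose $A$ on the left with the inverse of this
  conjugation and repeat. The product $u=u_1\star u_2\star\cdots$
  converges $\nu$-adically and implements $A$.
\end{proof}

\section{Fedosov Construction}
\label{sec:fedosov}

As in \cite{RW}, an invariant torsion-free symplectic connection
$\nabla$ is fixed throughout. One exists: if $\nabla^0$ is the
torsion-free part of an invariant connection and
$\omega(K(X,Y),Z)=(\nabla^0_X\omega)(Y,Z)$, take
$\nabla_XY=\nabla^0_XY+\frac13(K(X,Y)+K(Y,X))$.

Let $\W$ be the algebra of formal power series in $\nu$ and in the
fibre coordinates $y^i$ of $TM$, with smooth coefficients and the
fibrewise Weyl product
\[
  a\circ b=\exp\Big(\frac\nu2\,\omega^{ij}
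  \frac{\partial}{\partial y^i}\frac{\partial}{\partial z^j}\Big)
  a(y)\,b(z)\Big|_{z=y}.
\]
On the algebra $\W\otimes\Lambda$ of $\W$-valued forms, all
commutators are graded by the form degree. They are divisible by
$\nu$. Since $[y^i,a]=\nu\omega^{ij}\partial a/\partial y^j$, the
central elements are those independent of $y$. The product respects
the total degree, in which $y^i$ counts $1$ and $\nu$ counts $2$, and
$\W_k$ denotes the elements of total degree at least $k$.

Let $\sigma$ be the projection onto $C^\infty(M)\fo$ which sets $y^i$
and $\dd x^i$ to zero, and let
$\delta=\dd x^i\wedge\partial/\partial y^i$. On $\ell$-forms of degree
$k$ in $y$ put $\delta^{-1}=\frac1{k+\ell}\,y^i\ins_{\partial_i}$,
with $\delta^{-1}=0$ if $k=\ell=0$. Then $\delta^{-1}$ raises the
total degree by one, and
\begin{equation}
  \label{eq:homotopy}
  \delta\delta^{-1}+\delta^{-1}\delta=\id-\sigma .
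\end{equation}
The connection induces a graded derivation $\nabla$ of
$\W\otimes\Lambda$ with $\nabla^2=-\frac1\nu\ad R$, where the
curvature two-form $R$ is quadratic in $y$. We quote the following
from \cite{Fed94,Fed96}, with the signs of \cite[Sect.~2]{MN}.

\begin{theorem}[Fedosov]
  \label{thm:fedosov}
  For $\Omega\in\nu Z^2(M)\fo$, iteration of
  \begin{equation}
    \label{eq:r}
    r=\delta^{-1}\big(\nabla r-\tfrac1\nu r\circ r+R+\Omega\big)
  \end{equation}
  yields a unique solution $r\in\W_2\otimes\Lambda^1$, and
  $\delta r=\nabla r-\frac1\nu r\circ r+R+\Omega$. The derivation
  $\D=-\delta+\nabla-\frac1\nu\ad r$ has square zero, and
  $\sigma\colon\W\cap\ker\D\to C^\infty(M)\fo$ is bijective. Its
  inverse $\tau$ is a differential operator in each total degree, with
  $\tau(f)\in f+y^i\partial_if+\W_2$, and
  $f\star_\Omega g=\sigma(\tau(f)\circ\tau(g))$ is a star product.
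\end{theorem}

It is convenient to absorb $\delta$ into the connection form. The form
$\theta=\omega_{ki}\,y^i\dd x^k$ satisfies
$\frac1\nu\ad\theta=-\delta$, $\nabla\theta=0$ and
$\frac1\nu\theta\circ\theta=\omega$. For $\gamma=\theta-r$ we
therefore have
\begin{equation}
  \label{eq:curv}
  \D=\nabla+\tfrac1\nu\ad\gamma
  \qquad\text{and}\qquad
  \nabla\gamma+\tfrac1\nu\gamma\circ\gamma=R+\omega+\Omega .
\end{equation}
The construction commutes with restriction to open subsets, and three
more properties can be read off from the iteration \eqref{eq:r}.
\begin{itemize}
\item[(a)] $\gamma$ vanishes at $y=0$.
\item[(b)] Modulo $\nu$, the form $\gamma$ does not depend on
  $\Omega$. Indeed, $\Omega=O(\nu)$, and
  $\frac1\nu r\circ r=\frac1{2\nu}[r,r]$ modulo $\nu$ depends only on
  $r$ modulo $\nu$.
\item[(c)] If $\Omega$ is invariant, then so is $\gamma$. In this case
  $\Lie_\xi$ commutes with $\D$ and $\tau$, and $\star_\Omega$ is
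  invariant.
\end{itemize}

Fedosov's argument for the existence of $\tau$ does not use that $\D$
is a derivation. We record it in the form needed later.

\begin{lemma}
  \label{lem:flat}
  Let $E=-\delta+N$ be a linear operator of form degree one on
  $\W\otimes\Lambda$ such that $E^2=0$ and $N$ preserves each
  $\W_k\otimes\Lambda$. Then
  $\sigma\colon\W\cap\ker E\to C^\infty(M)\fo$ is bijective.
\end{lemma}
\begin{proof}
  By \eqref{eq:homotopy}, an element $a\in\W$ satisfies $\sigma(a)=f$
  and $\delta^{-1}Ea=0$ if and only if $a=f+\delta^{-1}Na$. This
  equation has a unique solution, since $\delta^{-1}N$ raises the
  total degree. For this solution the one-form $b=Ea$ satisfies
  $\delta^{-1}b=0$ and $Eb=0$. Thus
  $b=\delta^{-1}\delta b=\delta^{-1}Nb$, which forces $b=0$.
\end{proof}

We turn to the action. On tensors, $\Lie_\xi-\nabla_{X_\xi}$ is
induced by the endomorphism $-\nabla X_\xi$ of $TM$, and it
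annihilates $\omega$. On each fibre it is therefore generated by a
quadratic Hamiltonian. So there is a $q_\xi\in\W$, quadratic in $y$
and independent of $\Omega$, such that
\begin{equation}
  \label{eq:cartan}
  \Lie_\xi=[\ins_\xi,\nabla]-\tfrac1\nu\ad q_\xi
  =[\ins_\xi,\D]-\tfrac1\nu\ad m_\xi,
  \qquad\text{where } m_\xi=q_\xi+\ins_\xi\gamma .
\end{equation}
This is Neumaier's Cartan formula \cite{Neu}. It leads to the
following criterion of \cite{GR03,MN}, whose sufficiency part is
attributed to Kravchenko in \cite{GR03}.

\begin{lemma}
  \label{lem:ham}
  Let $\Omega$ be invariant, $\xi\in\g$ and $H\in C^\infty(M)\fo$.
  Then $\Lie_\xi=-\frac1\nu[H,\cdot\,]_{\star_\Omega}$ if and only if
  $\dd H=\ins_\xi(\omega+\Omega)$. In this case $\tau(H)=H+m_\xi$.
\end{lemma}
\begin{proof}
  By \eqref{eq:cartan}, the equation $\Lie_\xi\gamma=0$ reads
  $\nabla\ins_\xi\gamma+\frac1\nu[\gamma,q_\xi]=-\ins_\xi\nabla\gamma$.
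  Also $[\gamma,\ins_\xi\gamma]=-\ins_\xi(\gamma\circ\gamma)$. With
  \eqref{eq:curv} we obtain
  \[
    \D m_\xi
    =\nabla q_\xi-\ins_\xi\big(\nabla\gamma
      +\tfrac1\nu\gamma\circ\gamma\big)
    =(\nabla q_\xi-\ins_\xi R)-\ins_\xi(\omega+\Omega).
  \]
  Since $\D$ commutes with $\Lie_\xi$ and with $[\ins_\xi,\D]$, it
  commutes with $\ad m_\xi$, so $\D m_\xi$ is central. The term
  $\nabla q_\xi-\ins_\xi R$ is quadratic in $y$ and must therefore
  vanish.

  If $\dd H=\ins_\xi(\omega+\Omega)$, it follows that
  $\D(H+m_\xi)=0$. As $\sigma(m_\xi)=0$ by (a), we get
  $\tau(H)=H+m_\xi$. Evaluating \eqref{eq:cartan} on $\tau(f)$ and
  applying $\sigma$ gives $\Lie_\xi f=-\frac1\nu[H,f]_{\star_\Omega}$.

  Conversely, let $H$ generate $\Lie_\xi$ in this way. The closed form
  $\ins_\xi(\omega+\Omega)$ has local primitives $\tilde H$, which
  generate $\Lie_\xi$ as well. So $H-\tilde H$ is
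  $\star_\Omega$-central. Its first coefficient with nonzero
  differential would Poisson commute with all functions, which is
  impossible. Hence $\dd H=\dd\tilde H$.
\end{proof}

\begin{corollary}
  \label{cor:cocycle}
  Let $\Omega\in\nu Z^2(M)^{\inv}\fo$. A linear map $\J=J_0+O(\nu)$ is
  a quantum momentum map for $\star_\Omega$ if and only if
  $\omega+\Omega-\J\in Z^2_\g(M)\fo$.
\end{corollary}
\begin{proof}
  The first equations in \eqref{eq:qmm} and \eqref{eq:cocycle} are
  equivalent by Lemma~\ref{lem:ham}. When they hold,
  $\frac1\nu[\J(\xi),\J(\eta)]_{\star_\Omega}=-\Lie_\xi\J(\eta)$, so
  the second equations coincide.
\end{proof}

\section{Classification}
\label{sec:class}

Let $\Omega,\Omega'\in\nu Z^2(M)\fo$, for the moment not necessarily
invariant, and mark the objects belonging to $\Omega'$ by a prime. By
a \emph{primitive} we mean a series $C\in\nu\A^1(M)\fo$ with
$\dd C=\Omega-\Omega'$. Given a primitive, define
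\begin{equation}
  \label{eq:DC}
  \D_Ca=\D a+\beta\circ a,
  \qquad\text{where } \beta=\tfrac1\nu(\gamma'+C-\gamma).
\end{equation}
By (b), $\beta$ contains no negative power of $\nu$, so it lies in
$\W\otimes\Lambda^1$. Both $\gamma$ and $\gamma+\nu\beta=\gamma'+C$
solve the second equation of \eqref{eq:curv} with right-hand side
$R+\omega+\Omega$. Subtracting gives $\D\beta+\beta\circ\beta=0$, and
hence $\D_C^2=0$. By Lemma~\ref{lem:flat} there is a unique
$U_C\in\W$ with
\begin{equation}
  \label{eq:U}
  \D_CU_C=0
  \qquad\text{and}\qquad
  \sigma(U_C)=1 .
\end{equation}
It lies in $1+\W_1$ and is thus invertible by the geometric series.

Since $\D'=\D+\ad\beta$, we have for $a,b\in\W$ the two Leibniz rules
\begin{equation}
  \label{eq:leibniz}
  \D_C(a\circ b)=\D'a\circ b+a\circ\D_Cb=\D_Ca\circ b+a\circ\D b .
\end{equation}
If $a'\circ U_C=U_C\circ a$, they give $\D'a'\circ U_C=U_C\circ\D a$.
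So conjugation by $U_C$ maps $\W\cap\ker\D$ onto $\W\cap\ker\D'$, and
\begin{equation}
  \label{eq:T}
  \tau'(T_Cf)=U_C\circ\tau(f)\circ U_C^{-1}
\end{equation}
defines a unital $\mathbb{C}\fo$-algebra isomorphism $T_C$ from
$\star_\Omega$ to $\star_{\Omega'}$. It is the identity modulo $\nu$,
because $\circ$ is commutative modulo $\nu$. Its coefficient of
$\nu^k$ involves only the terms of $\tau$ of total degree at most
$2k$, and hence is a differential operator. Thus $T_C$ is an
equivalence.

\begin{proposition}
  \label{prop:all}
  The map $C\mapsto T_C$ is a bijection from the set of primitives to
  the set of equivalences from $\star_\Omega$ to $\star_{\Omega'}$.
\end{proposition}
\begin{proof}
  Suppose that $T_C=T_{\tilde C}$. Then $z=U_C^{-1}\circ U_{\tilde C}$
  commutes with all $\tau(f)$, and so in a chart with
  $\tau(x^i)\in x^i+y^i+\W_2$. If $z-\sigma(z)$ were nonzero, its term
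  of lowest total degree would commute with all $y^i$ and vanish at
  $y=0$, which is impossible. Hence $U_{\tilde C}=zU_C$ with
  $z\in C^\infty(M)\fo$, and applying $\sigma$ gives $z=1$. Now
  $(C-\tilde C)U_C=\nu(\D_C-\D_{\tilde C})U_C=0$, so $C=\tilde C$.

  Let $T$ be any equivalence. Injectivity holds on every open subset,
  so local primitives representing $T$ will glue. We may therefore
  work on a contractible open set and choose some primitive $C_0$
  there. By Lemma~\ref{lem:inner}, $T_{C_0}^{-1}T$ is conjugation by a
  $\star_\Omega$-invertible element $u$. By \eqref{eq:leibniz} and
  \eqref{eq:T}, the element $V=U_{C_0}\circ\tau(u)$ satisfies
  \[
    \D_{C_0}V=0
    \qquad\text{and}\qquad
    \tau'(Tf)=V\circ\tau(f)\circ V^{-1}.
  \]
  The function $v=\sigma(V)$ equals $u$ modulo $\nu$ and so has a
  pointwise inverse. Then $C=C_0+\nu\,\dd v/v$ is again a primitive,
  and $\D_C(V/v)=(\D_{C_0}V)/v=0$. Thus $U_C=V/v$. As $v$ is central
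  in $\W$, we conclude that $T=T_C$.
\end{proof}

The defining equation \eqref{eq:U} also tells us what happens to
quantum momentum maps.

\begin{proposition}
  \label{prop:equi}
  Let $\Omega$ and $\Omega'$ be invariant, let $\J$ and $\J'$ be
  quantum momentum maps for $\star_\Omega$ and $\star_{\Omega'}$, and
  let $C$ be a primitive. Then $T_C$ is an equivariant equivalence
  from $(\star_\Omega,\J)$ to $(\star_{\Omega'},\J')$ if and only if
  $C$ is invariant and
  \begin{equation}
    \label{eq:coboundary}
    \dd_\g C=(\Omega-\J)-(\Omega'-\J').
  \end{equation}
\end{proposition}
\begin{proof}
  Fix $\xi\in\g$ and write $H=\J(\xi)$, $H'=\J'(\xi)$ and $U=U_C$.
  Insert $X_\xi$ into $\D_CU=0$. Using \eqref{eq:cartan} and
  $\nu\,\ins_\xi\beta=m'_\xi+\ins_\xi C-m_\xi$, we find
  \[
    0=\nu\Lie_\xi U+(m'_\xi+\ins_\xi C)\circ U-U\circ m_\xi .
  \]
  By Lemma~\ref{lem:ham} this is the identity
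  \begin{equation}
    \label{eq:key}
    \tau'(H')\circ U-U\circ\tau(H)
    =(H'-H-\ins_\xi C)\,U-\nu\Lie_\xi U .
  \end{equation}
  The left-hand side lies in $\ker\D_C$ by \eqref{eq:leibniz}. By
  Lemma~\ref{lem:flat}, it vanishes if and only if its image under
  $\sigma$ does. This image is $H'-H-\ins_\xi C$, because
  $\sigma(U)=1$ and $\sigma(\Lie_\xi U)=\Lie_\xi1=0$. In view of
  \eqref{eq:T} we have shown
  \[
    T_C\J=\J'
    \quad\Longleftrightarrow\quad
    \ins_\bullet C=\J'-\J .
  \]
  Since $\dd C=\Omega-\Omega'$, the condition on the right is
  \eqref{eq:coboundary}.

  Invariance is automatic on both sides. If $T_C\J=\J'$, then $T_C$
  commutes with $\Lie_\xi$ by the first equation of \eqref{eq:qmm}. If
  $\ins_\bullet C=\J'-\J$, then
  $\Lie_\xi C=\ins_\xi(\Omega-\Omega')+\dd(H'-H)=0$ by
  Lemma~\ref{lem:ham}.
\end{proof}

\section{Characteristic Class}
\label{sec:char}

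The invariant class which appears in the main theorem is defined by
the following result of \cite{BBG}. We state it for Lie algebra
actions, as it is used in \cite{JNSW,RW}.

\begin{theorem}[Bertelson, Bieliavsky, Gutt]
  \label{thm:bbg}
  Every invariant star product $\star$ admits an invariant equivalence
  $S$ to some $\star_\Omega$ with $\Omega\in\nu Z^2(M)^{\inv}\fo$. The
  class $c^{\inv}(\star)=\frac1\nu[\omega+\Omega]$ in invariant de
  Rham cohomology does not depend on the choice of $S$ and $\Omega$.
\end{theorem}

\begin{proof}[Proof of the Main Theorem]
  Corollary~\ref{cor:cocycle} provides a map
  \[
    \Phi\colon\ \omega-J_0+\nu Z^2_\g(M)\fo
    \longrightarrow\Def_\g(M,\omega),
    \qquad
    \omega+\Omega-\J\longmapsto[\star_\Omega,\J].
  \]
  Given any pair $(\star,\J)$, choose $S$ and $\Omega$ as in
  Theorem~\ref{thm:bbg}. Then $S\J$ is a quantum momentum map for
  $\star_\Omega$, and $[\star,\J]=\Phi(\omega+\Omega-S\J)$ by
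  Corollary~\ref{cor:cocycle}. So $\Phi$ is surjective. By
  Propositions~\ref{prop:all} and~\ref{prop:equi}, two cocycles have
  the same image if and only if they differ by $\dd_\g C$ for some
  $C\in\nu\A^1(M)^{\inv}\fo$. Hence $\Phi$ induces a bijection from
  $[\omega-J_0]_\g+\nu\mathrm{H}^2_\g(M)\fo$ onto $\Def_\g(M,\omega)$.
  Let $c_\g$ be its inverse divided by $\nu$, that is,
  \begin{equation}
    c_\g(\star,\J)=\tfrac1\nu\,[\omega+\Omega-S\J]_\g .
  \end{equation}
  This is the class defined in \cite{RW}. The canonical map sends it
  to $\frac1\nu[\omega+\Omega]=c^{\inv}(\star)$.
\end{proof}

We finally note that the proof describes the equivariant equivalences
themselves. Those from $(\star_\Omega,\J)$ to $(\star_{\Omega'},\J')$
correspond bijectively to the solutions $C\in\nu\A^1(M)^{\inv}\fo$ of
\eqref{eq:coboundary}. In particular, the equivariant
self-equivalences of a pair are parametrized by the closed
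$C\in\nu\A^1(M)\fo$ with $\ins_\xi C=0$ for all $\xi\in\g$.

\begin{thebibliography}{99}

\bibitem{BFFLS}
F.~Bayen, M.~Flato, C.~Fr{\o}nsdal, A.~Lichnerowicz, D.~Sternheimer:
\emph{Deformation theory and quantization}.
Ann. Phys. \textbf{111} (1978), 61--151.

\bibitem{BBG}
M.~Bertelson, P.~Bieliavsky, S.~Gutt:
\emph{Parametrizing equivalence classes of invariant star products}.
Lett. Math. Phys. \textbf{46} (1998), 339--345.

\bibitem{BCG}
M.~Bertelson, M.~Cahen, S.~Gutt:
\emph{Equivalence of star products}.
Class. Quantum Grav. \textbf{14} (1997), A93--A107.

\bibitem{Del}
P.~Deligne:
\emph{D\'eformations de l'alg\`ebre des fonctions d'une vari\'et\'e
symplectique: comparaison entre Fedosov et De~Wilde, Lecomte}.
Selecta Math. (N.S.) \textbf{1} (1995), 667--697.

\bibitem{Fed94}
B.~V.~Fedosov:
\emph{A simple geometrical construction of deformation quantization}.
J. Differential Geom. \textbf{40} (1994), 213--238.

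\bibitem{Fed96}
B.~V.~Fedosov:
\emph{Deformation Quantization and Index Theory}.
Akademie Verlag, Berlin, 1996.

\bibitem{GR99}
S.~Gutt, J.~Rawnsley:
\emph{Equivalence of star products on a symplectic manifold: an
introduction to Deligne's \v{C}ech cohomology classes}.
J. Geom. Phys. \textbf{29} (1999), 347--392.

\bibitem{GR03}
S.~Gutt, J.~Rawnsley:
\emph{Natural star products on symplectic manifolds and quantum moment
maps}. Lett. Math. Phys. \textbf{66} (2003), 123--139.

\bibitem{JNSW}
S.~Jansen, N.~Neumaier, G.~Schaumann, S.~Waldmann:
\emph{Classification of invariant star products up to equivariant
Morita equivalence on symplectic manifolds}.
Lett. Math. Phys. \textbf{100} (2012), 203--236. arXiv:1004.0875.

\bibitem{MN}
M.~F.~M\"uller-Bahns, N.~Neumaier:
\emph{Some remarks on $\g$-invariant Fedosov star products and quantum
momentum mappings}.
J. Geom. Phys. \textbf{50} (2004), 257--272. arXiv:math/0301101.

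\bibitem{NT}
R.~Nest, B.~Tsygan:
\emph{Algebraic index theorem}.
Commun. Math. Phys. \textbf{172} (1995), 223--262.

\bibitem{Neu}
N.~Neumaier:
\emph{Local $\nu$-Euler derivations and Deligne's characteristic class
of Fedosov star products and star products of special type}.
Commun. Math. Phys. \textbf{230} (2002), 271--288.

\bibitem{Rei}
T.~Reichert:
\emph{Classification and Reduction of Equivariant Star Products on
Symplectic Manifolds}. Dissertation, Universit\"at W\"urzburg, 2017.

\bibitem{RW}
T.~Reichert, S.~Waldmann:
\emph{Classification of equivariant star products on symplectic
manifolds}.
Lett. Math. Phys. \textbf{106} (2016), 675--692. arXiv:1507.00146.

\bibitem{Wal}
S.~Waldmann:
\emph{Morita equivalence of Fedosov star products and deformed
Hermitian vector bundles}.
Lett. Math. Phys. \textbf{60} (2002), 157--170. arXiv:math/0201181.

\bibitem{Xu}
P.~Xu:
\emph{Fedosov $*$-products and quantum momentum maps}.
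Commun. Math. Phys. \textbf{197} (1998), 167--197.

\end{thebibliography}

\end{document}
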